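\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{mthm}[dfn]{Main Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}

\def\no{\noindent}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\K{{\mathbb K}}
\def\eps{\epsilon}
\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\om{\omega}
\def\De{\Delta}
\def\Si{\Sigma}
\def\tits{\partial_{Tits}}
\def\wk{\rightharpoonup}
\def\la{\langle}
\def\rr{\rangle}

\begin{document}

\title{Euclidean buildings and their weak topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\no
Every Hadamard space carries a weak topology, whose convergent sequences
are the bounded weakly convergent ones.
Lytchak and Petrunin showed that it need not be Hausdorff
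and asked what happens for Euclidean buildings
and for infinite-dimensional symmetric spaces.
We answer the question for all complete Euclidean buildings, discrete or not.
The weak topology is Hausdorff if and only if
the subgroup of the spherical Weyl group
generated by the reflections at infinitely branched walls is {\em abelian}.
The same condition decides whether weak convergence of bounded nets
comes from a topology.

We also show that the infinite-dimensional symmetric spaces $X_{\K}(p,\infty)$
of finite rank have Hausdorff weak topology,
and that the space of positive Hilbert--Schmidt perturbations of the identity
does not.
\end{abstract}

\tableofcontents

\section{Introduction}

In a Hilbert space, weak convergence makes up for the lack of local compactness:
closed balls are compact Hausdorff spaces in the weak topology.
Weak convergence was extended to Hadamard spaces,
that is, to complete CAT(0)-spaces,
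by Lim \cite{Lim} and Jost \cite{Jost},
and bounded sequences still have weakly convergent subsequences.
Lytchak and Petrunin \cite{LP} proved that weak convergence of bounded sequences
is always induced by a topology, the {\em weak topology}.
Its closed sets are the sets which contain the weak limits
of their bounded sequences.
They also constructed a two-dimensional complex on which it is not Hausdorff,
and asked whether it is Hausdorff on the standard examples,
among them Euclidean buildings and infinite-dimensional symmetric spaces.

For buildings, a positive answer is known in the locally compact case,
where weak and metric convergence agree,
and for trees, see \cite{Monod,LP}.
To our knowledge, nothing was known for irreducible buildings of higher rank
which are not locally compact.
These include the building of $SL_3({\mathbb C}((t)))$
and the asymptotic cones of irreducible symmetric spaces of higher rank.

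Let $X$ be a Euclidean building in the sense of Kleiner and Leeb \cite{KL}.
It is complete and has finite rank, but it need not be simplicial or homogeneous.
Let $W$ be the Weyl group of the thick building structure on its Tits boundary.
We call a wall $H\subset X$ {\em infinitely branched}
if the union of the walls parallel to $H$
is not locally compact at the points of $H$.
Each wall determines a conjugacy class of reflections in $W$.
We denote by $W_\infty\subset W$ the normal subgroup generated by the classes
of the infinitely branched walls.
It turns out to be trivial exactly when $X$ is locally compact.

\begin{mthm}
\label{mthm}
For a Euclidean building $X$ the following are equivalent:

(i) The weak topology on $X$ is Hausdorff.

(ii) There is a topology on $X$ in which a bounded net converges to a point
if and only if it converges weakly to that point.

(iii) The group $W_\infty$ is abelian.

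\no
If they hold, closed balls are compact in the weak topology.
If they fail, the weak topology is non-Hausdorff already on some closed ball.
\end{mthm}

Property (ii) concerns a question raised for general Hadamard spaces
by Kirk and Panyanak \cite{KP}, see also \cite{Challenges}.
The last assertion applies as well to Monod's {\em convex topology} \cite{Monod},
the coarsest topology in which all closed convex sets are closed,
because it is coarser than the weak topology.
An earlier example of a Hadamard space with non-Hausdorff convex topology
is due to Kell \cite{Kell}.

Condition (iii) can be checked factor by factor,
and it holds for trees.
In higher rank it is very restrictive.
Recall that a thick generalized quadrangle is {\em semi-finite}
if one of its two parameters is finite and the other is infinite.

\begin{thm}
\label{thm:irred}
Let $X$ be an irreducible Euclidean building of rank at least two
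with Hausdorff weak topology.
Then either $X$ is locally compact,
or $X$ has rank two and one of its spaces of directions
is a semi-finite generalized quadrangle.
Conversely, the Euclidean cone over a semi-finite generalized quadrangle
has Hausdorff weak topology and is not locally compact.
\end{thm}

Whether semi-finite quadrangles exist is an old problem of Tits,
cf.\ \cite{VM}, which we do not address.
The Main Theorem is independent of it.
For example, the Bruhat--Tits building of a split simple group of rank $\geq2$
over a complete discretely valued field has Hausdorff weak topology
if and only if the residue field is finite.

The proof of the Main Theorem has two parts.
If a point is moved through more and more half-apartments
branching off along a wall,
it converges weakly to its orthogonal projection to the wall.
Projections to two oblique walls do not commute.
We transport the branching along one wall
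into all half-apartments bounded by the other,
and obtain a double sequence whose iterated limit
differs from its diagonal limit.
A discrepancy of this kind also underlies the example in \cite{LP}.
If, on the other hand, the infinitely branched walls
are mutually orthogonal or parallel,
we find a type of ideal points whose Busemann functions
all drop by the {\em same} amount when passing to a weak limit.
Their differences are then weakly continuous,
see Proposition \ref{prop:buse}.

\medskip
For symmetric spaces,
the counterpart of an infinitely branched wall is a root of infinite multiplicity.
Let $X_{\K}(p,\infty)$ be the space of positive $p$-planes
for a Hermitian form of signature $(p,\infty)$
over $\K=\R$, ${\mathbb C}$ or ${\mathbb H}$.
Its roots of infinite multiplicity are mutually orthogonal up to sign,
so it behaves like a semi-finite quadrangle.
Let $P(\infty)$ be the space of positive invertible operators $1+S$
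on $\ell^2(\N,\R)$ with $S$ symmetric and Hilbert--Schmidt.

\begin{thm}
\label{thm:symm}
(i) For finite $p$, the weak topology on $X_{\K}(p,\infty)$ is Hausdorff,
and so is the convex topology on its bounded subsets.

(ii) The weak topology is not Hausdorff on $P(\infty)$,
nor on any Hadamard space containing a rescaled copy of $P(\infty)$
as a closed convex subset.
\end{thm}

Every irreducible infinite-dimensional space of noncompact type
in Duchesne's classification \cite{Du2} falls under one of these two cases.

\section{Preliminaries}

We collect the facts on weak convergence and on buildings which we will use.
General references are \cite{BH} for Hadamard spaces,
\cite[ch.\ 3]{Bacak} and \cite{KP,LP} for weak convergence,
and \cite[ch.\ 3--5]{KL} for buildings.

\subsection{Hadamard spaces}

Let $X$ be a Hadamard space.
We write $[x,y]$ for the geodesic segment from $x$ to $y$
and $\pi_C$ for the nearest point projection to a closed convex set $C$.
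Local geodesics in $X$ are geodesics.

\medskip
{\bf Busemann functions.}
A ray $\rho$ with ideal endpoint $\xi$ defines the convex function
$b_\xi(p)=\lim_{t\to\infty}(d(p,\rho(t))-t)$.
The limit is uniform on bounded sets.
Indeed, $d(p,\rho(t))^2-t^2$ is convex in $t$ with asymptotic slope $2b_\xi(p)$,
and this gives
\begin{equation}
\label{unif}
0\leq d(p,\rho(t))-t-b_\xi(p)\leq \frac{d(p,\rho(0))^2}{2t}.
\end{equation}
Along a unit speed geodesic $c$ we have the first variation formula
\begin{equation}
\label{deriv}
\frac{d}{dt^+}\,b_\xi(c(t))=-\cos\angle_{c(t)}(c'(t),\xi).
\end{equation}

\medskip
{\bf Weak convergence.}
A bounded net $(x_\nu)$ {\em converges weakly} to $x$, written $x_\nu\wk x$, if
\begin{equation}
\label{weak}
\liminf_\nu\,\bigl(d(x_\nu,y)-d(x_\nu,x)\bigr)\geq0
\qquad\mbox{for all }y\in X.
\end{equation}
This restates the usual condition
that $x$ is the asymptotic center of every subnet.
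Weak limits are unique.
Every bounded net has a weakly convergent subnet,
and every bounded sequence has a weakly convergent subsequence.
Consequently, a bounded net converges weakly to $x$
as soon as all its weakly convergent subnets do.
A closed convex set $C$ contains the weak limits of its bounded nets.
For $x_\nu,x\in C$ it suffices to check (\ref{weak}) for $y\in C$,
because $d(x_\nu,y)\geq d(x_\nu,\pi_Cy)$.

\begin{lem}
\label{lem:antip}
Suppose that $\limsup_k d(x_k,w)\leq a$
and that $d(x_k,x_l)\to2a$ as $k,l\to\infty$ with $k\neq l$.
Then $x_k\wk w$.
\end{lem}
\begin{proof}
If (\ref{weak}) fails for $y$,
then there is $\eps>0$ with $d(x_k,y)\leq a-\eps$ for infinitely many $k$.
These points have mutual distances $\leq 2a-2\eps$.
\end{proof}

The next lemma is our criterion for the failure of the Hausdorff property.

\begin{lem}
\label{lem:double}
Let $x_{m,n}$, $y_m$ and $z\neq w$ be points in a closed ball $B$.
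Suppose that $x_{m,n}\wk y_m$ as $n\to\infty$ for every $m$,
that $y_m\wk z$,
and that $x_{m,n(m)}\wk w$ for every strictly increasing sequence $n(m)$.
Then no topology on $B$ in which weakly convergent sequences
converge to their weak limits is Hausdorff.
\end{lem}
\begin{proof}
An open neighborhood $U$ of $z$ contains $y_m$ for all large $m$.
For each such $m$ it contains $x_{m,n}$ for all large $n$.
Hence $n(m)$ can be chosen so that $x_{m,n(m)}\in U$ for all large $m$,
and $U$ meets every neighborhood of $w$.
\end{proof}

We will pass from sequences to nets by the following observation,
compare \cite{LP}.

\begin{lem}
\label{lem:nets}
If a net in a bounded set $Z$ converges weakly to $x$,
then so does some sequence in $Z$.
\end{lem}
\begin{proof}
Put $F_1=\{x\}$.
Given the finite set $F_k$, choose $x_k\in Z$ with
$d(x_k,y)\geq d(x_k,x)-\frac1k$ for all $y\in F_k$.
Let $F_{k+1}$ consist of the points of $F_k\cup\{x_k\}$ and their midpoints.
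The closure $C$ of $\bigcup_k F_k$ is convex and contains $x$ and all $x_k$.
The sequence satisfies (\ref{weak}) for a dense set of $y\in C$,
hence for all $y\in C$.
\end{proof}

\subsection{Euclidean buildings}
\label{sec:build}

From now until section \ref{sec:symm}, $X$ is a Euclidean building of rank $r$.
Its apartments are modelled on a Euclidean vector space $E$
with a finite reflection group $W$.
We choose $W$ so that the spherical building $\tits X$ is thick,
which is possible by \cite[sec.\ 3.7 and 4.9]{KL},
and we allow all translations as coordinate changes.
Let $R\subset E$ be the set of {\em roots},
by which we mean the unit normals of the reflection hyperplanes of $W$.
We fix a closed Weyl chamber $\De\subset E$.

\medskip
{\bf Types.}
The Tits boundary and the spaces of directions $\Si_xX$
are spherical buildings with Weyl group $W$.
Each ideal point and each direction has a {\em type},
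a unit vector in $\De$.
Every direction is tangent to a segment,
every geodesic lies in an apartment,
and every apartment of $\tits X$ bounds an apartment of $X$.
The type of the forward direction is constant along a geodesic,
and for a ray it is the type of the ideal endpoint.
Two directions of types $u$ and $v$ at the same point
enclose an angle with cosine $\la gu,v\rr$ for some $g\in W$.
In particular, only finitely many angles occur for given types.

\medskip
{\bf Walls and parallel sets.}
A {\em wall} is any hyperplane $H$ in an apartment
whose normal is a root $\al$.
Its {\em type} is the orbit $W\al\subset R$.
The union of the flats parallel to $H$ is a closed convex set
\[ P(H)\cong H\times T_H, \]
where $T_H$ is a complete metric tree with extendible geodesics
\cite[sec.\ 4.8]{KL}.
The points of $T_H$ are the walls parallel to $H$,
and they all have the same type.
For every line $L\subset T_H$, the flat $H\times L$ is an apartment.

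We call an ideal point {\em subregular}
if its type lies on exactly one reflection hyperplane,
and a ray or line subregular if its ideal endpoints are.
For $r\geq2$ the subregular points are dense in the ideal boundary of each wall.
The union $P(\ell)$ of the lines parallel to a subregular line $\ell\subset H$
equals $P(H)$.

\begin{dfn}
The wall $H$ is {\em infinitely branched}
if $T_H$ is not locally compact at the point $H$.
We let $R_\infty\subset R$ be the union of the types of all such walls,
and $W_\infty$ the group generated by the reflections with roots in $R_\infty$.
\end{dfn}

The set $R_\infty$ is $W$-invariant.
The group $W_\infty$ is abelian if and only if
any two roots in $R_\infty$ are proportional or orthogonal.

\medskip
{\bf Ultralimits.}
For a non-principal ultrafilter $\om$ on $\N$,
let $X^*$ be the space of bounded sequences in $X$
with the distance $\lim_\om d(x_k,y_k)$, modulo distance zero.
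It is a Euclidean building with the same model,
whose charts are the ultralimits of charts of $X$ \cite[sec.\ 5.1]{KL}.
The constant sequences embed $X$ into $X^*$,
and the induced inclusions $\Si_xX\subset\Si_xX^*$ preserve types.
By (\ref{unif}), for $\xi\in\tits X$ and $x^*=(x_k)\in X^*$ we have
\begin{equation}
\label{ultra}
b_\xi(x^*)=\lim_\om b_\xi(x_k).
\end{equation}

\section{Transport of branching between walls}

In this section we construct the double sequence of Lemma \ref{lem:double}
in every building with non-abelian $W_\infty$.

\subsection{Asymptotic walls}

Rays in a building enter parallel sets after a controlled time,
cf.\ \cite{KLP}.
We need this in the following form.

\begin{lem}
\label{lem:dive}
Let $\ell$ be a line with ideal endpoints $\xi_\pm$,
and normalize $f=b_{\xi_+}+b_{\xi_-}$ to vanish on $\ell$.
There is $\kappa>0$ such that, for all $p\in X$,
the ray from $p$ to $\xi_+$ lies in $P(\ell)$ from time $f(p)/\kappa$ on.
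In particular, $d(p,P(\ell))\leq f(p)/\kappa$.
\end{lem}
\begin{proof}
By (\ref{deriv}), the right derivative of $f$ at a point $q$ of the ray
is $-1-\cos\angle_q(\xi_+,\xi_-)$.
If the angle is $\pi$, then $q$ and the rest of the ray lie on a line parallel to $\ell$.
Otherwise the derivative is at most $-\kappa$ for a fixed $\kappa>0$,
because the angle takes only finitely many values.
Since $f\geq0$ by the triangle inequality, the claim follows.
\end{proof}

The next lemma is a version of the perspectivities
between wall trees introduced by Tits \cite{Tits86}.

\begin{lem}
\label{lem:persp}
Let $H$ and $H'$ be walls containing subregular lines $\ell$ and $\ell'$
with a common ideal endpoint $\xi$.
Then $T_H$ is locally compact if and only if $T_{H'}$ is.
If $\ell$ and $\ell'$ share a ray to $\xi$,
then $H$ is infinitely branched if and only if $H'$ is.
\end{lem}
\begin{proof}
By Lemma \ref{lem:dive}, each line parallel to $\ell$
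shares a ray to $\xi$ with a unique line parallel to $\ell'$, and vice versa.
The distance between two parallel lines
is the distance between any two of their subrays to $\xi$.
We thus obtain an isometry
$\R^{r-2}\times T_H\to\R^{r-2}\times T_{H'}$
between the spaces of parallel lines.
It takes $\ell$ to $\ell'$ if they share a ray to $\xi$.
\end{proof}

\begin{lem}
\label{lem:transport}
Suppose that $r\geq2$.

(i) If the type of a wall $H$ is contained in $R_\infty$,
then $T_H$ is not locally compact.

(ii) Let $i:A\to A'$ be an isometry of apartments
which fixes a half-apartment $D$ pointwise.
If $H\subset A$ is an infinitely branched wall not parallel to the boundary of $D$,
then $i(H)$ is an infinitely branched wall.
\end{lem}
\begin{proof}
(i) There is an infinitely branched wall $H'$ of the same type as $H$.
Choose subregular ideal points $\xi$ of $H$ and $\xi'$ of $H'$ with equal types.
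In the thick building $\tits X$ any two chambers have a common opposite chamber
\cite[ch.\ 3]{Tits74},
so $\xi$ and $\xi'$ have a common antipode $\zeta$.
There are lines from $\xi$ to $\zeta$ and from $\zeta$ to $\xi'$.
They are subregular, and each lies in a wall.
Now apply Lemma \ref{lem:persp} three times.

(ii) The isometry $i$ is compatible with the charts, since it fixes an open set.
So $i(H)$ is a wall.
The half-space $H\cap D$ of $H$ contains a subregular ray.
If $\ell\subset H$ is the line extending it,
Lemma \ref{lem:persp} applies to $\ell$ and $i(\ell)$.
\end{proof}

\subsection{Bending apartments}

\begin{lem}
\label{lem:bend}
Let an infinitely branched wall $H$ divide an apartment $A$
into the open halves $A^+$ and $A^-$.
Then there are isometries $i_k$ from $A$ onto apartments of $X$
with the following properties:

(a) Every compact subset of $A^-$ is fixed pointwise by $i_k$ for large $k$.

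(b) For $p\in A^+$ we have $d(i_kp,\pi_Hp)\to d(p,H)$
and $d(i_kp,i_lp)\to2d(p,H)$ as $k,l\to\infty$ with $k\neq l$.
In particular, $i_kp\wk\pi_Hp$.

(c) If $p\in A^+$ and $q$ is an interior point of $[p,\pi_Hp]$,
then for large $k\neq l$ the segment $[i_kp,i_lp]$
begins with $i_k[p,q]$ and ends with $i_l[q,p]$,
and these two pieces are disjoint.
\end{lem}
\begin{proof}
Write $A=H\times L(\R)$ for a unit speed line $L$ in $T_H$,
with $L(0)=H$ and with $A^+$ corresponding to positive parameters.
Every sphere of positive radius around $L(0)$ in $T_H$ is infinite.
Otherwise the ball which it bounds would be a finite union of segments,
hence compact.
So for each $l$ there are infinitely many rays from $L(0)$
any two of which overlap in length less than $\frac1l$.
A given ray from $L(0)$ overlaps at most one of them in length $\geq\frac1l$.
We can therefore choose rays $\rho_1,\rho_2,\dots$ from $L(0)$ inductively,
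so that $\rho_l$ overlaps each of $\rho_1,\dots,\rho_{l-1}$
and the ray $L((-\infty,0])$ in length less than $\frac1l$.

Let $\eps_k$ be the length of the overlap of $\rho_k$ with $L((-\infty,0])$.
Define a line $L_k$ by $L_k(t)=L(t)$ for $t\leq-\eps_k$
and $L_k(t)=\rho_k(t+2\eps_k)$ for $t\geq-\eps_k$,
and put $i_k(h,L(t))=(h,L_k(t))$.
Then (a) holds.
A point $p=(h,L(t))$ with $t>0$ is sent to $(h,\rho_k(t+2\eps_k))$,
and $\pi_Hp=(h,L(0))$.
The distance estimates in (b), and assertion (c),
can now be read off in the tree $\{h\}\times T_H$.
Weak convergence follows from Lemma \ref{lem:antip}.
\end{proof}

\subsection{The double limit}

\begin{prop}
\label{prop:double}
If $W_\infty$ is not abelian,
then $X$ contains points $x_{m,n}$, $y_m$ and $z\neq w$
as in Lemma \ref{lem:double}.
\end{prop}
\begin{proof}
Choose $\al,\beta\in R_\infty$ with $0<|\la\al,\beta\rr|<1$.
In particular, $r\geq2$.

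We first find an apartment $A$ containing infinitely branched walls $H$ and $K$
with normals $\al$ and $\beta$.
Start with an apartment $A_0$ and a chart
in which some infinitely branched wall $H_0\subset A_0$ has normal $\al$.
Let $K_0\subset A_0$ be any wall with normal $\beta$,
and write $A_0=K_0\times L_0$.
By Lemma \ref{lem:transport}(i),
the tree $T_{K_0}$ fails to be locally compact at some point $K$.
Choose a line $L$ through $K$ which shares a ray with $L_0$,
and put $A=K_0\times L$.
There is an isometry $A_0\to A$ fixing a half-apartment
bounded by a wall parallel to $K_0$.
By Lemma \ref{lem:transport}(ii) it takes $H_0$ to an infinitely branched wall $H$.

Pick $w\in K\setminus H$.
Since $\la\al,\beta\rr\neq0$,
the line in $A$ through $w$ perpendicular to $K$ crosses $H$ at a point $h$.
Choose further points on this line so that
\[ w,\ q',\ q,\ h,\ x \]
are distinct and occur in this order.
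We take $x$ so close to $h$ that $y=\pi_Hx$
lies strictly on the same side of $K$ as $x$.
Put $z=\pi_Ky$.
The vector $x-y$ is a nonzero multiple of $\al$
and hence not proportional to $\beta$.
Therefore $z\neq\pi_Kx=w$.

Apply Lemma \ref{lem:bend} to $K\subset A$, with $x\in A^+$,
to obtain isometries $i_m$.
Then
\[ y_m:=i_my\wk z. \]
Each $i_m$ fixes a half-apartment bounded by a wall parallel to $K$,
by its construction.
So $i_m(H)$ is infinitely branched, by Lemma \ref{lem:transport}(ii).
Apply Lemma \ref{lem:bend} again, to $i_m(H)\subset i_m(A)$
with $i_mx$ on the positive side,
to obtain isometries $j_{m,n}$.
For fixed $m$ and $n\to\infty$,
\[ x_{m,n}:=j_{m,n}i_mx\wk\pi_{i_m(H)}(i_mx)=y_m. \]
The segment $i_m[q,q']$ lies on the negative side of $i_m(H)$.
After discarding finitely many $n$ for each $m$ and renumbering,
we may assume that all $j_{m,n}$ fix it pointwise.

It remains to determine the diagonal limits.
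Put $a=d(x,w)$.
For all $n$ we have
\begin{equation}
\label{upper}
d(x_{m,n},w)\leq d(x,q)+d(i_mq,w),
\end{equation}
and the right-hand side tends to $a$ as $m\to\infty$.
In particular, all our points lie in one ball.
For large $m\neq m'$, the segment $[i_mx,i_{m'}x]$
begins with $i_m[x,q']$ and ends with $i_{m'}[q',x]$.
Replace its initial piece $i_m[x,q]$ by the image under $j_{m,n}$,
and its final piece $i_{m'}[q,x]$ by the image under $j_{m',n'}$.
The new path has the same length and joins $x_{m,n}$ to $x_{m',n'}$.
It is covered by the three geodesics
\[ j_{m,n}i_m[x,q'],\qquad [i_mq,i_{m'}q],\qquad j_{m',n'}i_{m'}[q',x], \]
and consecutive ones overlap in segments of positive length.
So it is a local geodesic, and hence a geodesic.
It follows that, for all $n$ and $n'$,
\[ d(x_{m,n},x_{m',n'})=d(i_mx,i_{m'}x). \]
This tends to $2a$ as $m,m'\to\infty$ with $m\neq m'$.
By (\ref{upper}) and Lemma \ref{lem:antip},
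we have $x_{m,n(m)}\wk w$ for every sequence $n(m)$.
\end{proof}

\section{Weak limits and Busemann functions}

We now turn to the construction of weakly continuous functions.
Suppose that $x_k\wk x$, and let $x^*=(x_k)\in X^*$.
By (\ref{weak}), $x$ is the point of $X$ nearest to $x^*$.
If $x^*\neq x$, the direction from $x$ to $x^*$
therefore has distance $\geq\frac\pi2$ from $\Si_xX$.
To locate it we need to know how $\Si_xX$ sits inside $\Si_xX^*$.

\subsection{New chambers in the ultralimit}

A panel, that is, a codimension-one face of a chamber, spans a wall
and thereby determines an orbit in $R$.
We call the panel {\em finite} if this orbit is disjoint from $R_\infty$.

\begin{lem}
\label{lem:nonew}
Let $x\in X$, let $c$ be a chamber of $\Si_xX$,
and let $c^*$ be a chamber of $\Si_xX^*$ adjacent to $c$ along a finite panel.
Then $c^*\subset\Si_xX$.
\end{lem}
\begin{proof}
Choose an apartment of $X$ through $x$ tangent to $c$,
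and in it the wall $H$ through $x$ tangent to the panel.
No wall parallel to $H$ is infinitely branched.
So $P(H)$ is locally compact,
and its closed balls are compact by the Hopf--Rinow theorem.
If $r=1$, then $X=P(H)=X^*$ and there is nothing to prove.

Let $r\geq2$.
Choose a subregular line $\ell\subset H$ through $x$
whose forward direction $\eta_+$ at $x$ lies in the panel.
Let $\eta_-$ be its backward direction,
and let $f$ be the function of Lemma \ref{lem:dive}, defined on all of $X^*$.
Some apartment of $\Si_xX^*$ contains $c^*$ and $\eta_-$,
and hence both antipodes $\eta_\pm$.
Thus every $u\in c^*$ satisfies
$\angle_x(u,\eta_+)+\angle_x(u,\eta_-)=\pi$.

Consider a segment in $X^*$ starting at $x$ in the direction $u$.
By (\ref{deriv}), the right derivative of $f$ along it vanishes at $x$
and takes only finitely many values.
Being the right derivative of a convex function, it is right continuous.
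Hence $f(p^*)=0$ for some point $p^*=(p_k)\neq x$ on the segment.
Now (\ref{ultra}) and Lemma \ref{lem:dive} give
$\lim_\om d(p_k,P(H))=0$.
Since closed balls in $P(H)$ are compact, $p^*\in P(H)\subset X$.
Therefore $u\in\Si_xX$.
\end{proof}

\subsection{The case of orthogonal branching}
\label{sec:orth}

Assume in this section that $W_\infty$ is abelian.
Then the roots in $R_\infty$ which are nonnegative on $\De$
form an orthonormal system $\ga_1,\dots,\ga_s$, possibly empty.
The group $W$ permutes them up to sign
and preserves their orthogonal complement $E_0$.
If $s\geq1$, we put
\[ \de=\frac{\ga_1+\dots+\ga_s}{\sqrt s}. \]
This unit vector lies in $\De$.
Indeed, a simple root in $R_\infty$ is one of the $\ga_j$,
and the reflection for any other simple root permutes the $\ga_j$ and so fixes $\de$.

\begin{prop}
\label{prop:buse}
Let $x_k\wk x$ be a weakly convergent sequence in $X$,
and let $\xi,\xi'\in\tits X$.
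Suppose that both have type $\de$, or that both have types in $E_0$.
Then
\[ (b_\xi-b_{\xi'})(x_k)\to(b_\xi-b_{\xi'})(x). \]
Moreover, if $W_\infty$ is trivial, then $d(x_k,x)\to0$.
\end{prop}
\begin{proof}
It suffices to prove convergence along every non-principal ultrafilter $\om$.
Let $x^*=(x_k)\in X^*$.
We may assume that $x^*\neq x$.
Let $u\in\Si_xX^*$ be the direction of $[x,x^*]$.

Let $c$ be any chamber of $\Si_xX$.
Choose an apartment of $\Si_xX^*$ containing $c$ and $u$,
and identify it by a chart with the unit sphere of $E$
so that $c$ corresponds to $\De$.
The convex cone
\[ D=\{v\in E:\la v,\ga_j\rr\geq0\mbox{ for all }j\}
   =E_0+\sum_j\R_{\geq0}\,\ga_j \]
is a union of chambers and contains $\De$.
A generic segment in its interior crosses only finite panels.
By Lemma \ref{lem:nonew}, all directions in $D$ therefore belong to $\Si_xX$.
Hence $\la u,v\rr\leq0$ for all $v\in D$, that is,
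\begin{equation}
\label{orthant}
u=-\sum_{j=1}^s a_j\ga_j\qquad\mbox{with }a_j\geq0.
\end{equation}
This is impossible for $s=0$, which proves the last assertion.
For $s\geq1$, the number $a=\sum_j|\la u,\ga_j\rr|$
is unchanged when $u$ is replaced by a $W$-translate.
So it depends only on the type of $u$, and not on $c$.

By (\ref{deriv}), the right derivative of $b_\xi$ along $[x,x^*]$
has at each point the form $-\la gu,v\rr$,
where $g\in W$ and $v$ is the type of $\xi$.
If $v\in E_0$, it vanishes by (\ref{orthant}),
and $b_\xi(x^*)=b_\xi(x)$.

If $v=\de$, the derivative is everywhere at most $a/\sqrt s$.
To compute it at $x$, choose $c$ to contain the direction from $x$ to $\xi$.
This direction then corresponds to $\de\in\De$,
and by (\ref{orthant}) the derivative equals $-\la u,\de\rr=a/\sqrt s$.
So the convex function $b_\xi$ starts with the largest possible slope,
and it must be affine on $[x,x^*]$.
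We obtain
\[ b_\xi(x^*)-b_\xi(x)=\frac{a}{\sqrt s}\,d(x,x^*). \]
The right-hand side does not depend on $\xi$.
In both cases the assertion follows from (\ref{ultra}).
\end{proof}

Let ${\cal F}$ be the family of all functions $b_\xi-b_{\xi'}$
as in Proposition \ref{prop:buse}.

\begin{lem}
\label{lem:sep}
The family ${\cal F}$ separates the points of $X$.
\end{lem}
\begin{proof}
Identify an apartment containing two points $p\neq q$ with $E$.
The vectors $\frac1{\sqrt s}\sum_j\pm\ga_j$ lie in the orbit $W\de$.
Together with the unit vectors of $E_0$ they span $E$.
So one of all these vectors, say $e$, is not orthogonal to $q-p$.
Let $\xi$ and $\xi'$ be the ideal points of the apartment
in the directions $e$ and $-e$.
Then $b_\xi-b_{\xi'}$ belongs to ${\cal F}$,
and on the apartment it equals $-2\la\cdot,e\rr$ up to a constant.
\end{proof}

\subsection{Proofs of the results on buildings}

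\begin{proof}[Proof of Main Theorem \ref{mthm}]
Suppose that $W_\infty$ is not abelian.
Proposition \ref{prop:double} and Lemma \ref{lem:double}
give a closed ball $B$ on which the weak topology is not Hausdorff,
so (i) fails.
A topology as in (ii) would be Hausdorff on $B$,
because weak limits of nets are unique.
This is also excluded by Lemma \ref{lem:double}.

Suppose that $W_\infty$ is abelian.
By Proposition \ref{prop:buse},
the preimage of a closed set under a function in ${\cal F}$
contains the weak limits of its bounded sequences.
So the functions in ${\cal F}$ are continuous for the weak topology,
and (i) follows from Lemma \ref{lem:sep}.

Let ${\cal T}$ be the coarsest topology in which they are continuous.
If $x_\nu\wk x$ is a bounded net, then $x_\nu\to x$ in ${\cal T}$.
Otherwise there would be $f\in{\cal F}$, $\eps>0$
and a subnet on which $|f-f(x)|\geq\eps$,
and Lemma \ref{lem:nets} would produce a sequence
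contradicting Proposition \ref{prop:buse}.
Conversely, if a bounded net converges to $x$ in the Hausdorff topology ${\cal T}$,
then all its weakly convergent subnets have weak limit $x$.
Hence it converges weakly to $x$.
This proves (ii).

It follows that a closed ball $B$ is compact in ${\cal T}$.
By Lemma \ref{lem:nets}, every weakly closed subset of $B$ is closed in ${\cal T}$.
So ${\cal T}$ and the weak topology agree on $B$.
\end{proof}

We also see that $X$ is locally compact if and only if $W_\infty$ is trivial.
One direction holds because parallel sets are closed.
For the other, the last assertion of Proposition \ref{prop:buse}
shows that bounded sequences have metrically convergent subsequences.

\begin{proof}[Proof of Theorem \ref{thm:irred}]
Suppose that $X$ is not locally compact.
Then $W_\infty$ is abelian and non-trivial.
Since $W$ is irreducible,
$R_\infty=\{\pm\ga_1,\dots,\pm\ga_r\}$ for an orthonormal basis of $E$.
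So $W$ is a group of signed permutations containing all sign changes.
Its image in the symmetric group is transitive and generated by transpositions.
Hence $W$ has type $B_r$,
and the walls orthogonal to the vectors $\ga_i\pm\ga_j$, $i\neq j$,
have locally compact trees.

We use the following trichotomy \cite[sec.\ 4]{KW}, compare \cite[sec.\ 4.9]{KL}.
An irreducible Euclidean building of rank $\geq2$ with thick Tits boundary
is the Euclidean cone over its Tits boundary,
or it is a thick simplicial affine building,
or the points with thick space of directions are dense in every apartment.
In the last case the branch points are dense on every line in every tree $T_H$,
and none of these trees is locally compact.
So one of the first two cases occurs.

The trees $T_H$ then have discrete sets of branch points.
The valence of a branch point is the number of top-dimensional cells
adjacent to a codimension-one cell of the corresponding wall.
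An infinitely branched wall is thus a wall of the cell structure
along which this number is infinite.
It contains a special vertex $o$, respectively the tip $o$ of the cone.
The building $\Si_oX$ is thick of type $B_r$.
Its panels of one type lie in infinitely many chambers,
and those of the remaining $r-1$ types,
which form the subdiagram $A_{r-1}$, lie in finitely many.
For $r=2$ it is a semi-finite quadrangle.
The case $r\geq3$ does not occur,
because a thick polar space of finite rank $\geq3$ with finite projective planes
is finite, by the classification in \cite[ch.\ 7--9]{Tits74}.

Finally, in the cone over a semi-finite quadrangle,
$R_\infty$ is one of the two orbits of roots of $B_2$.
Either orbit consists of two orthogonal pairs of opposite roots.
So $W_\infty$ is abelian and non-trivial, and the Main Theorem applies.
\end{proof}

\section{Infinite-dimensional symmetric spaces}
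\label{sec:symm}

This section contains the proof of Theorem \ref{thm:symm}.
We refer to \cite{Du1,Du2} for the basic geometry of the spaces involved,
in particular for the fact that they are Hadamard spaces.

\subsection{Finite rank}

Let ${\cal H}$ be an infinite-dimensional Hilbert space over $\K$.
We realize $X=X_{\K}(p,\infty)$ as the set of linear maps $Z:\K^p\to{\cal H}$
with $\|Z\|<1$.
A subset is bounded if and only if
it lies in $\{\|Z\|\leq t\}$ for some $t<1$.
On such a set the distance is at most a constant times the norm distance.
A transitive group of isometries acts by maps
\[ Z\mapsto(AZ+B)(CZ+D)^{-1} \]
with bounded operators $A,B,C,D$.
As is well known, these maps are continuous for the weak operator topology,
since $CZ+D$ is a $p\times p$ matrix.

\begin{lem}
\label{lem:wot}
Suppose that a bounded net $(Z_\nu)$ converges to $Z\in X$
in the weak operator topology, and let $Y\in X$ be different from $Z$.
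Then some closed convex set contains a tail of the net but not $Y$.
\end{lem}
\begin{proof}
We may assume that $Z=0$.
Let $Q$ be the orthogonal projection of ${\cal H}$ to the range of $Y$.
The set $M=\{Z'\in X:QZ'=0\}$ is the fixed point set of the isometry
$Z'\mapsto(1-2Q)Z'$.
So it is closed and convex, and it does not contain $Y$.
Since $Q$ has finite rank, $\|QZ_\nu\|\to0$.
Comparing $Z_\nu$ with $(1-Q)Z_\nu\in M$, we get $d(Z_\nu,M)\to0$.
A sufficiently thin closed tubular neighborhood of $M$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symm}(i)]
In the situation of Lemma \ref{lem:wot},
no subnet converges to a point $Y\neq Z$,
either weakly or in the convex topology.
Every bounded net has a subnet with a weak operator limit in $X$.
It follows that a bounded net which converges to $Y$,
weakly or in the convex topology,
converges to $Y$ in the weak operator topology.
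So limits of bounded nets in the convex topology are unique.
Moreover, the matrix coefficients are continuous for the weak topology,
and they separate points.
\end{proof}

\subsection{Infinite rank}

The geodesics of $P(\infty)$ through the identity are the curves $e^{tS}$.
With respect to the Hilbert--Schmidt norm we have
$d(1,x)=\|\log x\|$ and $d(x,y)\geq\|\log x-\log y\|$.
For a finite set $I\subset\N$,
let $P_I$ be the closed convex set of points
whose logarithm is supported in the block $I\times I$,
and let $\pi_I$ be the projection to it.
Then $\pi_Ix=1$ if and only if this block of $\log x$ vanishes.
The group $GL(\R^I)$ acts isometrically on $P(\infty)$ by $x\mapsto gxg^t$,
and it is transitive on $P_I$.

\begin{lem}
\label{lem:relabel}
Let $x\in P_{I\cup J}$ with $I\cap J=\emptyset$.
Let $x_k$ arise from $x$ by relabelling the indices in $J$
by those in sets $J_k$ which are disjoint from $I$ and from each other.
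Then $x_k\wk\pi_Ix$.
\end{lem}
\begin{proof}
Relabelling commutes with the action of $GL(\R^I)$,
so we may assume that $\pi_Ix=1$.
Then the matrices $\log x_k$ have equal norms and disjoint supports.
They therefore tend weakly to zero
in the Hilbert space of Hilbert--Schmidt operators.
Now (\ref{weak}) follows from
\[ d(x_k,y)^2\geq d(x_k,1)^2-2\la\log x_k,\log y\rr. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symm}(ii)]
Consider the point $x=e^{tS/2}e^{tN}e^{tS/2}\in P_{\{1,2,3\}}$, where
\[ S=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
   N=\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix}. \]
We have $y:=\pi_{\{1,2\}}x=e^{tS}$ and $z:=\pi_{\{1\}}y=1$.
The Campbell--Hausdorff formula gives
\[ \log x=t(S+N)+\frac{t^3}{12}[N,[N,S]]-\frac{t^3}{24}[S,[S,N]]+O(t^5), \]
and the $(1,1)$-entry of this matrix is $t^3/6+O(t^5)$.
Fix a small $t>0$ for which this entry is nonzero.
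Then $w:=\pi_{\{1\}}x\neq z$.

Let $x_{m,n}$ arise from $x$ by relabelling the indices $2$ and $3$
as $2m$ and $2n+1$,
and let $y_m$ arise from $y$ by relabelling $2$ as $2m$.
Three applications of Lemma \ref{lem:relabel}
verify the hypotheses of Lemma \ref{lem:double}.
They remain valid after rescaling,
and in any Hadamard space containing $P(\infty)$ as a closed convex subset.
\end{proof}

\end{document}
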